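# Minimizing Tardy Processing Time Faster Than the Total Processing Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Wennmann solved $1\|\sum p_jU_j$ in time $\tilde O(P)$, where $P$ is the total processing time. We improve this to $\tilde O(n+\sqrt{P\,d_{\max}})$, where without loss of generality $d_{\max}\le P$. We also obtain time $\tilde O(n+p_{\max}^{7/4})$, improving $\tilde O(n+p_{\max}^3)$, and time $\tilde O(n+p_{\max}\sqrt{d_{\max}})$. All algorithms are deterministic.

## 1. Results

In $1\|\sum p_jU_j$ we are given $n$ jobs with positive integer sizes $p_j$ and due dates $d_j$. We seek a set of jobs of maximum total size that one machine can finish on time.

Delete jobs with $p_j>d_j$, put $P=\sum_jp_j$, and cap all due dates at $P$. Write $D=\max d_j$ and $w=\max p_j$, so that $w\le D\le P\le nw$. Let $\mu$ be the largest number of jobs of equal size. We use the word RAM, and $\tilde O$ hides factors polylogarithmic in $P$.

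**Previous work.** Lawler and Moore [LM] gave an $O(nD)$ algorithm. The best established bounds in the individual parameters are:

- $\tilde O(P)$, by Fischer and Wennmann [FW], who asked for improvements in terms of $D$ and $w$;
- $\tilde O(n+w^3)$, by Klein, Polak and Rohwedder [KPR];
- $\tilde O(n+D^2)$, which Jansen, Schumacher and Wambsganz [JSW] obtain even for weighted jobs.

For equal due dates, which is Subset Sum, time almost linear in $n+w$ was recently announced [CMZ, JM]. We do not use those results.

The preprint [St] claims time $\tilde O(n+D)$, but its analysis has a gap. It counts insertions into the set of reachable sums, whereas its merge routine pays for every mismatch between that set and its truncated shift. For example, let all due dates be $D=2^r-1$, and take the sizes $1,2,4,\dots,2^{r-1}$ followed by all other integers up to $D$. Each job after the first $r$ inserts nothing but has $p_j$ mismatches, so that algorithm takes time $\Omega(D^2)$. The claimed bound would in any case not give the last two bounds below.

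**Theorem 1.** An optimal schedule can be computed deterministically in time
$$\tilde O\Big(n+\min\big\{\sqrt{PD},\ \ w\sqrt D,\ \ w^{3/2}\sqrt\mu,\ \ w^{7/4}\big\}\Big).$$

Up to logarithms, the first bound is never worse than the main theorem of [FW], and it divides the term $P$ by $\sqrt{P/D}$. The second implies $\tilde O(n+D^{3/2})$. The third gives $\tilde O(w^{3/2})$ for distinct sizes. The fourth lowers the exponent of [KPR] from $3$ to $7/4$.

Since $P\le nw$, none of this conflicts with the conditional lower bounds against time $P^{1-\varepsilon}n^{O(1)}$. We do not reach near-linear time in $n+D$ or $n+w$.

**Approach.** Section 3 speeds up the Lawler–Moore recurrence by processing batches of jobs with one small sumset. Section 4 shows that an instance with many different sizes reduces to one with small due dates. This use of dense subset sums follows work on Knapsack [CLMZ, Br, Ji]. Section 5 handles sizes that occur very often. It finds a hidden order on them in which a solution is almost greedy.

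## 2. Preliminaries

Jobs are indexed by nondecreasing due date. The words *earlier*, *later* and *suffix* refer to this order. Jobs of equal size are *copies* of that size.

The *load* of a set $J$ is $p(J)=\sum_{j\in J}p_j$. We write $J_{\le t}$ for its jobs with due date at most $t$, and similarly $J_{>t}$ and $J_{\ge t}$. The set $J$ can be finished on time, or is *feasible*, if and only if $p(J_{\le t})\le t$ for all $t\ge0$. Equivalently, $p(J\cap\{1,\dots,j\})\le d_j$ for all $j$. Subsets of feasible sets are feasible.

We use the standard scheduling rank function
$$\operatorname{rk}(J)=\min_{t\ge0}\big(t+p(J_{>t})\big)\le p(J).$$
Every feasible subset of $J$ has load at most $\operatorname{rk}(J)$. In particular, $\operatorname{rk}(J)=p(J)$ for feasible $J$. The rank is monotone. It is also submodular, because for $s\le t$,
$$p((I\cup J)_{>t})+p((I\cap J)_{>s})\le p(I_{>s})+p(J_{>t}).$$

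We use four published results.

**(T1) Dynamic strings** ([KK]; see [FW, §3.1]). After near-linear preprocessing, a bit string supports bit changes and longest-common-extension queries in deterministic polylogarithmic time.

**(T2) Sparse sumsets** [BFN]. For nonempty $A,B\subseteq\{0,\dots,M\}$, the set $A+B$ can be computed deterministically in time $|A+B|\operatorname{polylog}M$.

**(T3) Sunflowers** [ER]. Any family of more than $\rho!\,s^\rho$ sets of size $\rho$ contains $s$ sets whose pairwise intersections all coincide.

**(T4) Dense subset sums** [BW, Theorems 4.1 and 4.2]. There is an absolute constant $c_0$ with the following property. Let a multiset with sum $\Sigma$ consist of $r$ copies each of $N$ distinct integers in $[1,v]$. Suppose $\kappa\ge c_0\log^3(2Nr)$ and $N^2r\ge\kappa v$. Then there is an integer $1\le q\le4v/N$ such that every multiple of $q$ in $[\kappa v^2/N,\Sigma/2]$ is a subset sum of the members divisible by $q$.

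To obtain this form, note that their Theorem 4.1 supplies $q$ and shows that these members have sum $\Sigma'\ge3\Sigma/4$. Their Theorem 4.2, applied after division by $q$, gives all multiples in $[\xi,\Sigma'-\xi]$, where $\xi=O(\log 2r)\,v\Sigma/(N^2r)\le\min\{\kappa v^2/N,\Sigma/4\}$.

We also use two elementary facts.

**(F1)** Among any $q$ integers, some nonempty subfamily has sum divisible by $q$.

**(F2)** Let $Q_0$ be an inclusion-maximal subset of $Q\subseteq\{1,\dots,v\}$ with distinct subset sums. Then $2^{|Q_0|}\le|Q_0|v+1$, and every element of $Q$ is a $\{0,\pm1\}$-combination of $Q_0$.

## 3. A faster Lawler–Moore algorithm

**Theorem 2.** The set of all loads of feasible sets can be computed in time
$$\tilde O\Big(n+D+\sqrt{\textstyle\sum_jp_jd_j}\Big).$$
A feasible set with any one of these loads can then be recovered in time $O(n)$.

Since $D\le P$, this gives the first bound of Theorem 1.

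Starting from $S=\{0\}$, we execute the Lawler–Moore updates
$$S\leftarrow S\cup\big((S+p_j)\cap[0,d_j]\big),\qquad j=1,\dots,n.$$
We keep $S$ both as a bit array and, following [FW], as a dynamic string. The new ingredient is the next lemma, which pays the additive term $v$ only once for a whole set of sizes.

**Lemma 3.** Suppose $S\subseteq[0,d]$, and let $Q\subseteq\{1,\dots,v\}$ have between $1$ and $g$ elements. Then $C=((S+Q)\cap[0,d])\setminus S$ can be computed in time $\tilde O(v+g|C|)$.

*Proof.* Put $T=S\cup\{d+1,d+2,\dots\}$, so that $C=(T+Q)\setminus T$. For integers $t\ge0$ let $e(t)=|(T+t)\setminus T|$. Then
$$e(t+t')\le e(t)+e(t'),\qquad |T\setminus(T+t)|=t+e(t),\qquad e(a)\le|C|\ \ (a\in Q).$$
The middle identity follows by counting $T$ and $T+t$ in a long initial interval.

Fix $q\in Q$. We list $B=T\setminus(T+q)$ and $C_q=(T+q)\setminus T$. To do so, scan $[0,q)$ and $(d,d+q]$, and jump from mismatch to mismatch in $[q,d]$ using (T1). This takes time $\tilde O(v+|C|)$.

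We claim that $|B+Q|=\tilde O(v+g|C|)$. Take $Q_0$ as in (F2), so $|Q_0|=O(\log 2v)$, and let $\sigma$ be its sum. For $a\in Q$, the number $\sigma-a$ is a $\{0,1,2\}$-combination of $Q_0$. Hence $e(\sigma-a)\le2|Q_0||C|$.

Consider a pair $(b,a)\in B\times Q$. If $b+a\in T+q+\sigma$, then $b-q\in(T+\sigma-a)\setminus T$. There are at most $2g|Q_0||C|$ such pairs. All other sums lie in $C\cup(T\setminus(T+q+\sigma))$, which has at most $|C|+(|Q_0|+1)(v+|C|)$ elements. This proves the claim.

By (T2) we can therefore compute $C'=((B+Q)\setminus T)\cup C_q$, a subset of $C$. Let $x\in C\setminus C'$, and write $x=s+a$ with $s\in T$ and $a\in Q$. Since $s\notin B$, we have $x-q\in T+Q$. Since $x\notin C_q$, we have $x-q\notin T$. Thus $x-q\in C$.

So we find all of $C$ by starting from $C'$ and testing, for each element $x$ found, whether $x+q\in C$. Each test takes time $O(g)$. ∎

*Proof of Theorem 2.* For each power of two $\tau$, consider the jobs with due dates in $[\tau,2\tau)$. Let $P_\tau$ be their load and put $g=\lceil\sqrt{P_\tau/\tau}\rceil$. Split them into classes with sizes in $(v/2,v]$, for powers of two $v\le2\tau$. Cut each class, in order, into batches of $g$ jobs; the last batch may be shorter. Jobs are still processed in their original order, so batches of different classes interleave.

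On reaching the first job of a batch, apply Lemma 3 with $d$ equal to its due date and $Q$ the set of sizes in the batch. Any element $x$ inserted by a job $j$ of this batch satisfies one of the following:

- $x\in C$;
- $d<x\le d_j$;
- $x-p_j$ was inserted after the batch began.

To process $j$, we test all these candidates against the current $S$, and then insert the successful ones.

Let $I$ count all insertions from the batch's first job through its last, and let $\delta$ be the increase in due date over this period. Every element of $C$ is inserted during the period, so $|C|\le I$. Apart from $\tilde O(1)$ per job, the batch therefore costs $\tilde O(v+g(I+\delta))$.

Within one class the periods are disjoint, so the values $I+\delta$ sum to $O(\tau)$. The class has at most $2P_\tau/(vg)+1$ batches. Its cost is thus
$$\tilde O(P_\tau/g+g\tau)=\tilde O\big(\tau+\sqrt{\tau P_\tau}\big).$$
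Summing over $v$ and $\tau$ gives the bound, since $\tau P_\tau\le\sum_jp_jd_j$. To recover solutions, store the job that inserted each element and backtrack. ∎

## 4. Bounds in terms of the largest size

### 4.1 Reduction to a balancing problem

In the *balancing problem* we have two job sets $X,Y$, called *sides*, with sizes at most $w$ and due dates in $[0,D]$. We also have an integer $0\le c<w$. A *solution* is a pair of feasible sets $A\subseteq X$ and $R\subseteq Y$ with $p(A)-p(R)=c$. We reduce scheduling to $O(\log 2w)$ such problems.

Let $t^*$ be the rank of the set of all jobs. Then $t^*-w<\mathrm{OPT}\le t^*$. For the lower bound, accept jobs in order whenever they fit. If $j$ is the last rejected job, the accepted load exceeds $d_j-w+\sum_{i>j}p_i\ge t^*-w$. If none is rejected, the accepted load is $t^*$.

Cap the due dates at $t^*$. For $0\le z<w$, append $O(\log 2w)$ jobs with due date $t^*$ whose subset sums are exactly $0,\dots,z$ (powers of two and one remainder). Then $\mathrm{OPT}\ge t^*-z$ if and only if the enlarged instance has a feasible set of load exactly $t^*$. We binary search on $z$.

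In the enlarged instance, let $Y$ be the longest suffix of load at most $t^*$. Let $X$ be the other jobs and put $c=t^*-p(Y)$. The set $A\cup(Y\setminus R)$ has load $t^*$ exactly when $p(A)-p(R)=c$. In that case it is feasible exactly when $A$ is feasible and
$$p(\{i\in R:i>j\})\le e_j:=d_j+\sum_{i>j}p_i-t^*\qquad\text{for all }j\in Y.$$
Here $e_j\ge0$ by the definition of $t^*$.

Give each $i\in Y$ the new due date $\min(\{D\}\cup\{e_j:j\in Y,\ j<i\})$, and reverse the order of $Y$. Since $p(R)\le p(A)\le D$, the displayed conditions now say exactly that $R$ is feasible. This completes the reduction.

**Guessing and normalization.** Our algorithms try polylogarithmically many guesses, verify every solution they output, and stop any run that exceeds the claimed time. It therefore suffices to analyze solvable instances and correct guesses.

The case $c=0$ is trivial. Otherwise let $\lambda\ge1$ be the least value of $p(A)$ in a solution. Guess the power of two in $[\lambda,2\lambda)$ and cap all due dates there. Then, for each side and size, keep only the longest feasible suffix of its copies. Neither step changes $\lambda$, because a chosen copy can always be replaced by a later unused one. We now have:

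- **(N1)** All due dates are less than $2\lambda$.
- **(N2)** On each side, the copies of any one size form a feasible set.

For the analysis, fix a solution $(A,R)$ with $p(A)=\lambda$ that maximizes $\sum_{j\in A\cup R}j\,p_j$, where each side uses its own indices. It uses a suffix of the copies of each size on each side. For $J\subseteq X\cup Y$ write $\hat p(J)=p(J\cap X)-p(J\cap Y)$.

### 4.2 Late jobs have few sizes

**Lemma 4.** Let $q$ be a positive integer, $m$ a multiple of $q$, and $\tau\ge6qw$. Let $Z$ be a set of jobs with due dates at least $\tau$ such that:

1. every multiple of $q$ in $[m-qw,m+qw]$ equals $\hat p(Z')$ for some $Z'\subseteq Z$ with $p(Z')\le\tau/4$;
2. $q$ divides $\hat p((A\cup R)\cap Z)$;
3. either $Z$ lies on one side, or $p(Z)\le\tau/4$.

Then $\lambda\le\tau$.

*Proof.* Suppose $\lambda>\tau$, so both $p(A)$ and $p(R)$ exceed $\tau-w$. By (F1) and condition 2, some $I\subseteq(A\cup R)\setminus Z$ with fewer than $q$ jobs has $\hat p(I)\equiv c\pmod q$. The deficit $z=c-\hat p(I)$ is a multiple of $q$ with $|z|\le qw$.

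Suppose $z<m-qw$. Then $m>0$, so $Z\not\subseteq Y$, and condition 3 gives $p(Z\cap Y)\le\tau/4$. Repeatedly add to $I$ a nonempty set of at most $q$ jobs from $R\setminus(Z\cup I)$ with load divisible by $q$. Each step raises $z$ by at most $qw$. Stop once $z\ge m-qw$.

The total load added is at most $m+qw$, which is at most $\tau/4$ by condition 1. The load still available is therefore always at least
$$\tau-w-\tau/4-qw-\tau/4\ge qw,$$
so (F1) permits each step. The case $z>m+qw$ is symmetric, using $A$.

Now $|z-m|\le qw$. Choose $Z'$ from condition 1 with $\hat p(Z')=z$. Then $\hat p(I\cup Z')=c$ and $p(I\cup Z')\le qw+\tau/2\le\tau$. Both sides of $I\cup Z'$ are feasible: before time $\tau$ only jobs of $A\cup R$ are due, and the total load is at most $\tau$. This contradicts $\lambda>\tau$. ∎

**Lemma 5.** Let $\tau,\ell\ge1$. On either side, the number of sizes whose copies with due date at least $\tau$ have load at least $\ell$ is $\tilde O(w^2/\tau+w/\sqrt\ell)$.

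*Proof.* By (N1) we may assume $\tau<2\lambda$. Take $\kappa\ge4$ of order $\log^3(2P)$, large enough for (T4). Split the sizes into ranges $(v/2,v]$ with $v=w/2^i$. Suppose one range contains
$$N\ge100\kappa\big(w^2/\tau+w/\sqrt\ell\big)$$
of the sizes in question. Take $r=\lceil\ell/v\rceil$ copies of each, all due at or after $\tau$. Their load is at least $N\ell/2$, and $N^2r\ge\kappa v$. Let $q$ be given by (T4), and let $Z$ consist of the selected jobs whose sizes are divisible by $q$.

Put $\beta=\kappa w^2/N$. Then $qw\le\beta\le\tau/100$ and $4\beta\le N\ell/4$. So every multiple of $q$ in $[\beta,4\beta]$ is the load of a subset of $Z$. Choose a multiple $m$ of $q$ with $|m|\in[2\beta,3\beta]$, positive if $Z\subseteq X$ and negative otherwise. Lemma 4, applied with $\tau/2$, gives $\lambda\le\tau/2$. This is a contradiction. ∎

Call a set of jobs on one side *$L$-thin* if each size contributes load at most $L$ to it.

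**Lemma 6.** Let $K$ lie on one side and be the union of an $L$-thin set and a set of load $\tilde O(w\sqrt L)$. Then $\operatorname{rk}(K)=\tilde O(w\sqrt L)$. Moreover, even after arbitrarily lowering due dates, all feasible loads of $K$ can be computed in time $\tilde O(n+w\sqrt L)$.

*Proof.* Let $T$ be the thin part. Summing Lemma 5 over $\ell=1,\dots,L$ gives
$$p(T_{\ge\tau})=\tilde O\big(w^2L/\tau+w\sqrt L\big).$$
The same bound then holds for $p(K_{\ge\tau})$. Taking $t=w\sqrt L$ in the definition of rank gives $\Delta:=\operatorname{rk}(K)=\tilde O(w\sqrt L)$.

Capping due dates at $\Delta$ does not change the feasible subsets of $K$, and
$$\sum_{j\in K}p_j\min\{d_j,\Delta\}=\sum_{\tau=1}^{\Delta}p(K_{\ge\tau})=\tilde O(w^2L).$$
Lowering due dates only decreases this sum. Now apply Theorem 2. ∎

By (N1) and (N2), both sides are $L$-thin for $L=\min\{D,\ 2\lambda,\ (\mu+2)w\}$. We compute their feasible loads and look for two with difference $c$. This proves the second and third bounds of Theorem 1. It also proves the fourth when $\lambda=\tilde O(w^{3/2})$.

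## 5. The bound $\tilde O(n+w^{7/4})$

Let $\rho=O(\log 2w)$ be the least positive integer with $2^\rho>\rho^2w+1$. Put
$$k=\lceil\sqrt{3\rho w}\rceil,\qquad h=kw,\qquad\Lambda=60\rho^2h=\tilde O(w^{3/2}).$$
Any $k$ jobs have load at most $h$. By Section 4 we may assume $\lambda>2\rho\Lambda$.

Sections 5.1 and 5.2 treat the side $X$. They apply to $Y$ with the roles of $A$ and $R$ exchanged, since minimizing $p(A)$ also minimizes $p(R)$.

Call a size, and its copies in $X$, *heavy* if these copies have load at least $2\Lambda$. By (N2), those due after $\Lambda$ then have load at least $\Lambda$. By Lemma 5, the set $H$ of heavy sizes satisfies $|H|=\tilde O(\sqrt w)$. The other jobs of $X$ form a $2\Lambda$-thin set $X_0$.

### 5.1 A hidden priority order

A *ranking* is an ordered partition $X_1,\dots,X_r$ of the heavy jobs that keeps all copies of each size together. Jobs in $X_i$ have higher *priority* than jobs in $X_{i'}$ when $i<i'$. Within a part, later jobs have higher priority. A ranking is *good* if it has the following exchange property.

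**(Ex)** Let $E\subseteq A$ consist of $3k$ heavy jobs. Let $F\subseteq X\setminus A$ consist of $k$ heavy jobs, each of higher priority than all of $E$. Then there is a time $t$ with
$$\min_{j\in F}d_j\le t<\max_{j\in E}d_j\qquad\text{and}\qquad p(A_{\le t})>t-h.$$

**Lemma 7.** In time $\tilde O(n+w^{3/2})$ we can compute at most three rankings, one of which is good.

*Proof.* Assume $H\ne\emptyset$, since otherwise there is nothing to prove. Only the last step of this proof is performed by the algorithm.

**Bundles.** We use a sunflower argument of Erdős and Sárközy [ES]. Put $s=6\rho k$. Since $p(R_{>\Lambda})\ge\lambda-w-\Lambda$, the set $R_{>\Lambda}$ has at least $2\rho^2s$ jobs. It thus has at least $(2\rho s)^\rho\ge2^\rho\rho!\,s^\rho$ subsets of size $\rho$.

More than $\rho!\,s^\rho$ of these subsets have the same load. Apply (T3) and remove the common intersection. We obtain $s$ disjoint nonempty *bundles* in $R_{>\Lambda}$ with a common load $y\le\rho w$. By minimality of $\lambda$,
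$$\text{no subset of }A\text{ has load }my\text{ for an integer }1\le m\le k,\tag{1}$$
since we could delete it together with $m$ bundles.

**Consistent functions.** Let $H^+=H\cup\{y\}$. A *relation* is a vector $z\in\mathbb R^{H^+}$ with $\sum_az_aa=0$. It is *short* if it is integral and $\|z\|_1\le3k$. Call $u:H^+\to\mathbb R$ *consistent* if $\sum_az_au(a)=0$ for every short relation $z$. We extend $u$ additively to lists and to sets of heavy jobs.

Consider any three lists of $k$ elements of $H^+$. There are $(k+1)^3>3k\rho w+1$ triples of prefixes, so two have the same total. Subtracting them gives sublists $F_1,F_2,F_3$, not all empty, and signs $\varepsilon_i$ such that
$$\sum_i\varepsilon_ip(F_i)=0,\qquad\text{and hence}\qquad\sum_i\varepsilon_iu(F_i)=0\ \text{ for every consistent }u.\tag{2}$$

**Case 1: the only consistent function with $u(y)=0$ is zero.** The consistent functions then form a one-dimensional space, spanned by the identity. So the short relations span all relations. Let $q=\gcd H^+$. We first show that $q>k$.

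Suppose $q\le k$. Fix $a_0\in H$, and choose $Q_0\subseteq H^+$ as in (F2) with $a_0\in Q_0$. Then $\gcd Q_0=q$, and $|Q_0|<\rho$ by the choice of $\rho$. Substitute for each element of $H^+\setminus Q_0$ its $\{0,\pm1\}$-expression. This maps the relations on $H^+$ onto those on $Q_0$. The latter therefore have a basis of fewer than $\rho$ integer vectors with entries of absolute value at most $3k$.

Put $b=3\rho k$. If $x\in\mathbb R^{Q_0}$ has value $\sum_ax_aa\in q\mathbb Z$, then some integer vector $x'$ has the same value and satisfies $\|x'-x\|_\infty\le b$. Indeed, take any integer vector of that value, express its difference from $x$ in the basis, and round the coefficients.

Apply this to the following vectors. Set $x_a=b$ for $a\in Q_0\cap H$, and set $x_y=-b$ if $y\in Q_0\setminus H$. Then increase $x_{a_0}$ by any real amount in $[0,3h/a_0]$. The values of these vectors cover an interval of length $3h\ge3qw$.

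Let $Z$ consist of $2b$ copies of each size in $Q_0\cap H$, a further $\lfloor3h/a_0\rfloor$ copies of $a_0$, and all $s=2b$ bundles. By rounding, every multiple of $q$ in the interval equals $\hat p(Z')$ for some $Z'\subseteq Z$. Also
$$p(Z)\le4b\rho w+3h\le\Lambda/4.$$
In particular, the required copies exist and can be chosen with due dates after $\Lambda$. The set $(A\cup R)\cap Z$ consists of whole bundles and heavy jobs, so $q$ divides its value under $\hat p$. Lemma 4 gives $\lambda\le\Lambda$, a contradiction.

So $q>k$, which gives $y/q\le k$ and $w/q\le k$. If $A$ had $y/q$ heavy jobs, then (F1), applied to their sizes divided by $q$, would give a subset of load $my$ with $1\le m\le w/q$. This contradicts (1). Hence $A$ has fewer than $k$ heavy jobs, and every ranking is good.

**Case 2: some consistent $u\ne0$ has $u(y)=0$.** We apply (2) three times, always taking $k$ copies of $y$ as the third list.

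First, $A$ has fewer than $k$ heavy jobs with $u=0$. Otherwise take $k$ of them as the first list, and $k$ copies of a size with $u\ne0$ as the second. The equation for $u$ forces $F_2$ to be empty, and then $F_1$ contradicts (1).

Second, $A$ cannot have both $k$ heavy jobs with $u>0$ and $k$ with $u<0$. With these as the first two lists, (2) forces $F_1,F_2$ to be nonempty and $\varepsilon_1=\varepsilon_2$. Their union contradicts (1). Replacing $u$ by $-u$ if necessary, we conclude that fewer than $2k$ heavy jobs of $A$ have $u\le0$.

Group the heavy jobs by the *efficiency* $\eta(a)=u(a)/a$ of their size, in decreasing order. We show that this ranking is good.

Let $E,F$ be as in (Ex), and choose $k$ jobs of $E$ with $u>0$. Then $u>0$ on $F$ as well. By (2) there are nonempty $E'\subseteq E$ and $F'\subseteq F$, on which $u>0$, and an integer $m$ with
$$u(E')=u(F'),\qquad p(E')-p(F')=my,\qquad|m|\le k.$$
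Let $\theta>0$ be the least efficiency in $F'$. Then $\theta p(F')\le u(F')=u(E')\le\theta p(E')$, so $m\ge0$. If $m=0$, all these jobs have efficiency $\theta$, so all of $F'$ is later than all of $E'$.

Replace $E'$ by $F'$ in $A$, and delete $m$ bundles from $R$. This preserves $p(A)-p(R)$. The load $p(A_{\le t})$ can increase only for $t$ in the range in (Ex), and only by at most $h$. So if (Ex) fails, the new pair is a solution. If $m>0$, it has smaller load. If $m=0$, it has the same load and larger $\sum j\,p_j$. Both contradict the choice of $(A,R)$.

**Computing the ranking.** Our first candidate has a single part. It is good in Case 1, and in Case 2 if $\eta$ is constant on $H$.

Suppose now that $\eta$ is not constant. Then $\eta(a)=\eta(a')$ if and only if $\alpha a=\beta a'$ for some integers $1\le\alpha,\beta\le k$. Sufficiency follows from consistency. For necessity, apply (2) to copies of $a$, of $a'$, and of a size of different efficiency. The two equations force the third sublist to be empty.

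Using this test, find $a,a'\in H$ with different efficiencies. For each $x\in H$, (2) guarantees a nontrivial equation $\alpha a+\beta a'=\gamma x$ with integer coefficients of absolute value at most $k$. We find one in time $O(k^2)$. Necessarily $\gamma\ne0$, and consistency gives
$$\eta(x)=\eta(a)+\frac{\beta a'}{\gamma x}\big(\eta(a')-\eta(a)\big).$$
Sorting by $\beta a'/(\gamma x)$ therefore gives the desired ranking or its reverse. These are our other two candidates. The time is $\tilde O(n+|H|k^2)=\tilde O(n+w^{3/2})$. ∎

### 5.2 Locating the solution

**Lemma 8.** Given a good ranking, we can compute in time $\tilde O(n)$ a set $G$ of heavy jobs and a set $K\subseteq X\setminus G$ such that:

- (a) $K$ is the union of a $2\Lambda$-thin set and a set of load at most $\operatorname{rk}(X_0)$;
- (b) $A\subseteq G\cup K$;
- (c) $A\cup G$ is feasible.

*Proof.* Let $B_i=X_1\cup\dots\cup X_i$, with $B_0=\emptyset$. For $1\le i\le r$ put
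$$\alpha_i=\operatorname{rk}(X_0\cup B_i)-\operatorname{rk}(X_0\cup B_{i-1}),\qquad\beta_i=\operatorname{rk}(B_i)-\operatorname{rk}(B_{i-1}).$$
A segment tree over $0$ and the due dates, supporting range addition and minimum, computes all these ranks in time $\tilde O(n)$. Submodularity gives $\alpha_i\le\beta_i\le p(X_i)$. Telescoping gives $\sum_i(\beta_i-\alpha_i)\le\operatorname{rk}(X_0)$.

Define nested sets $G_i\subseteq U_i\subseteq V_i\subseteq W_i\subseteq X_i$ as follows.

- $U_i$ is the longest suffix of $X_i$ of load at most $\alpha_i-6h$, or is empty if there is none.
- $V_i$ is the shortest suffix of $X_i$ of load at least $\beta_i+6h$, or is $X_i$ if there is none.
- $G_i$ is $U_i$ with its earliest $k$ copies of each size removed (all, if there are fewer).
- $W_i$ is $V_i$ together with the latest $3k$ copies of each size in $X_i\setminus V_i$ (all, if there are fewer).

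Set $G=\bigcup_iG_i$ and $K=X_0\cup\bigcup_i(W_i\setminus G_i)$.

**(a)** We have $p(V_i\setminus U_i)\le\beta_i-\alpha_i+14h$. Split $V_i\setminus U_i$ into a piece of load at most $\beta_i-\alpha_i$ and a piece of load at most $15h$. The first pieces have total load at most $\operatorname{rk}(X_0)$. In the rest of $K$, each heavy size contributes at most $15h+h+3h\le2\Lambda$.

**(b)** Suppose $A\cap X_i\not\subseteq W_i$. Since $A$ uses a suffix of the copies of each size, it has at least $3k$ jobs in $X_i\setminus V_i$. It follows that $|V_i\setminus A|<k$, since otherwise (Ex) would produce a time in an empty range. As $V_i\ne X_i$,
$$p(A\cap X_i)>p(V_i)-h\ge\beta_i+5h.$$

Let $B=(A\cap X_0)\cup B_{i-1}$. We claim that $p(A\cap B)\ge\operatorname{rk}(B)-5h$. This is clear if $|B\setminus A|<k$. Otherwise apply (Ex) to the latest $k$ jobs $F$ of $B\setminus A$ and the earliest $3k$ jobs $E$ of $A\setminus B$. The resulting $t$ satisfies $(B\setminus A)_{>t}\subseteq F$ and $(A\setminus B)_{\le t}\subseteq E$. Hence
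$$\operatorname{rk}(B)\le t+p(B_{>t})\le p(A_{\le t})+h+p((A\cap B)_{>t})+h\le p(A\cap B)+5h.$$

Adding the two estimates and using submodularity,
$$p(A\cap(B\cup X_i))>\operatorname{rk}(B)+\beta_i\ge\operatorname{rk}(B\cup X_i).$$
This contradicts the feasibility of $A$.

**(c)** Suppose $U_i\ne\emptyset$ and $t\ge\min_{j\in U_i}d_j$, so that $(X_i)_{>t}\subseteq U_i$. For any feasible $J\subseteq X_0\cup B_{i-1}$, submodularity gives
$$p(J)+p(U_i)+6h\le\operatorname{rk}(J)+\alpha_i\le\operatorname{rk}(J\cup X_i)\le t+p((J\cup U_i)_{>t}).$$
That is,
$$p((J\cup U_i)_{\le t})\le t-6h.\tag{3}$$

If $G\subseteq A$, we are done. Otherwise let $i_0$ be least with $G_{i_0}\not\subseteq A$. By the suffix property, $U_{i_0}\setminus A$ contains a set $F$ of $k$ jobs. Put
$$A^*=A\setminus(X_0\cup B_{i_0-1}\cup U_{i_0}).$$
All jobs of $A^*$ are heavy and have lower priority than those of $F$.

If $|A^*|\ge3k$, apply (Ex) with $E$ the earliest $3k$ jobs of $A^*$. For the resulting $t$, inequality (3) with $J=A\cap(X_0\cup B_{i_0-1})$ gives $p(A_{\le t})\le t-6h+3h$. This contradicts (Ex). Therefore $p(A^*)\le3h$.

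Now add $G_{i_0},G_{i_0+1},\dots$ to $A$ one at a time. Let $A'$ be the feasible set obtained just before a nonempty $G_i$ is added, and let $J=A'\cap(X_0\cup B_{i-1})$. Then $A'\cup G_i\subseteq J\cup U_i\cup A^*$. For $t<\min_{j\in U_i}d_j$, the load due by $t$ does not change. For all other $t$, it is at most $t-3h$ by (3). So each addition preserves feasibility. ∎

### 5.3 The algorithm

Guess a good ranking on each side from Lemma 7; there are at most nine combinations. Compute $G_X,K_X$ and $G_Y,K_Y$ by Lemma 8.

On each side, reserve machine time for $G$ by giving every $j\in K$ the lowered due date
$$d'_j=\min_{t\ge d_j}\big(t-p(G_{\le t})\big).$$
Since $G$ is feasible, a set $J\subseteq K$ is feasible for these due dates exactly when $J\cup G$ is feasible for the old ones.

Lemma 6 gives $\operatorname{rk}(X_0)=\tilde O(w\sqrt\Lambda)$. By Lemma 8(a), Lemma 6 therefore also applies to $K_X$, and likewise to $K_Y$, with $L=2\Lambda$. We obtain their sets of feasible loads $S_X,S_Y\subseteq[0,\Delta]$ in time $\tilde O(n+\Delta)$, where
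$$\Delta=\tilde O(w\sqrt\Lambda)=\tilde O(w^{7/4}).$$

It remains to find $s\in S_X$, $s'\in S_Y$ and $G'\subseteq G_X\cup G_Y$ with
$$s-s'+\hat p(G')=c.\tag{4}$$
Any such triple yields a solution, because time was reserved for all of $G_X$ and $G_Y$. Conversely, $(A,R)$ yields such a triple by Lemma 8(b) and (c).

No due dates remain in (4). Let $a$ range over the distinct signed sizes in $G_X\cup G_Y$, negative on $Y$, with multiplicities $n_a$. These sizes are heavy, so $\sigma=\sum_a|a|=\tilde O(w^{3/2})$.

Write $n_a=\sum_in_{a,i}2^i$, with digits in $\{1,2\}$ up to the leading position and $0$ above it. The numbers $\sum_ix_i2^i$ with integers $0\le x_i\le n_{a,i}$ are exactly $0,\dots,n_a$. For each of the $\tilde O(1)$ positions $i$, a balanced tree of FFTs computes
$$\Sigma_i=\Big\{\sum_ax_aa:\ x_a\in\{0,\dots,n_{a,i}\}\Big\}\subseteq[-2\sigma,2\sigma]$$
in time $\tilde O(\sigma)$.

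Put $M=\Delta+w+2\sigma$. Starting with $\{0\}$ above the top position, compute by FFT
$$Z_i=\{e+2z:\ e\in\Sigma_i,\ z\in Z_{i+1}\}\cap[-M,M].$$
The truncation loses nothing, because $|e+2z|\le M$ implies $|z|\le M$. So $Z_0$ consists of all values $\hat p(G')$ in $[-M,M]$, which includes every value relevant to (4).

Two more FFTs decide (4). Backtracking with one linear scan per convolution recovers the triple, and Theorem 2 recovers the jobs. The total time is $\tilde O(n+w^{7/4})$. Running the algorithms for the four bounds in parallel completes the proof of Theorem 1. ∎

## References

- [BFN] K. Bringmann, N. Fischer, V. Nakos. Deterministic and Las Vegas algorithms for sparse nonnegative convolution. SODA 2022.
- [Br] K. Bringmann. Knapsack with small items in near-quadratic time. STOC 2024.
- [BW] K. Bringmann, P. Wellnitz. On near-linear-time algorithms for dense Subset Sum. SODA 2021; arXiv:2010.09096.
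- [CLMZ] L. Chen, J. Lian, Y. Mao, G. Zhang. Faster algorithms for bounded knapsack and bounded subset sum via fine-grained proximity results. SODA 2024.
- [CMZ] L. Chen, Y. Mao, G. Zhang. Subset Sum and integer programming feasibility test in near-optimal time. arXiv:2610.12953.
- [ER] P. Erdős, R. Rado. Intersection theorems for systems of sets. J. London Math. Soc. 35, 1960.
- [ES] P. Erdős, A. Sárközy. Arithmetic progressions in subset sums. Discrete Math. 102, 1992.
- [FW] N. Fischer, L. Wennmann. Minimizing tardy processing time on a single machine in near-linear time. TheoretiCS 4, article 14, 2025.
- [Ji] C. Jin. 0-1 Knapsack in nearly quadratic time. STOC 2024.
- [JM] C. Jin, X. Mao. Subset Sum in almost-linear time. arXiv:2610.20742.
- [JSW] K. Jansen, B. Schumacher, C. Wambsganz. Compressing the Lawler-Moore dynamic program for weighted tardy jobs. arXiv:2610.41821.
- [KK] D. Kempa, T. Kociumaka. Dynamic suffix array with polylogarithmic queries and updates. STOC 2022.
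- [KPR] K.-M. Klein, A. Polak, L. Rohwedder. On minimizing tardy processing time, max-min skewed convolution, and triangular structured ILPs. SODA 2023.
- [LM] E. L. Lawler, J. M. Moore. A functional equation and its application to resource allocation and sequencing problems. Management Science 16, 1969.
- [St] M. Stoian. The art of staying ahead of deadlines: improved algorithms for the minimum tardy processing time. arXiv:2402.16847.
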